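\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Best constants in the Douglas formula]{Best constants in the Douglas formula over chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on a rectifiable Jordan curve has an interior energy, an exterior energy and a Douglas integral. These are equal on a circle, and Wei and Zinsmeister showed that they are comparable exactly on chord-arc curves. We determine how far they are from being equal. If $K$ is the chord-arc constant, the best constant bounding the Douglas integral by the interior energy lies between $c\log^2K$ and $CK^3$, and both orders occur. If $n-1$ linear conditions may be imposed, the best constant for holomorphic functions is $1+\lambda_n$, where $\lambda_n+1/n$ is comparable to the mean of the $n$ largest relative differences between a dyadic arc and its chord. For every rectifiable Jordan curve, $4+2\pi^2n\lambda_n$ converges to the M\"obius energy. The chord-arc theorem thus becomes the endpoint of a scale which also characterizes asymptotically smooth curves, $p$-Weil--Petersson curves and circles.
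\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a rectifiable Jordan curve in the plane, with interior $\Omega$ and exterior $\Omega_e$. Let $E(\Gamma)$ be the space of restrictions to $\Gamma$ of functions in $C_0^\infty(\mathbb C)$, modulo constants. A function $u\in E(\Gamma)$ has harmonic extensions $U_i$ and $U_e$ to the two sides of $\Gamma$, and hence three natural norms:
\begin{gather*}
\|u\|_i^2=\frac1{2\pi}\iint_\Omega|\nabla U_i|^2,\qquad
\|u\|_e^2=\frac1{2\pi}\iint_{\Omega_e}|\nabla U_e|^2,\\
\|u\|_\Gamma^2=\|u\|^2_{H^{1/2}(\Gamma)}=\frac1{4\pi^2}\iint_{\Gamma\times\Gamma}\Big|\frac{u(z)-u(w)}{z-w}\Big|^2|dz||dw|.
\end{gather*}
On a circle they coincide, by the formula of Douglas \cite{Do}. The chord-arc constant $K$ of $\Gamma$ is the supremum of $\ell(z,w)/|z-w|$, where $\ell(z,w)$ is the length of the shorter arc from $z$ to $w$. The main theorem of Wei and Zinsmeister \cite{WZ} states that the three norms are equivalent if and only if $\Gamma$ is chord-arc, that is, $K<\infty$. It has since been extended to the $p$-Dirichlet norms, $1<p<\infty$, in \cite{WZ2,LSY}.

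These results are qualitative. The purpose of this paper is to find the size of the error in the Douglas formula. For $n\ge1$, let $\eps_n\in[0,\infty]$ be the infimum of the $\eps\ge0$ with the following property: on some subspace of $E(\Gamma)$ of codimension less than $n$, each of the three squared norms is at most $1+\eps$ times each of the others. Define $\lambda_n\le\eps_n$ in the same way from the single inequality
$$\|f\|_\Gamma^2\le(1+\lambda)\|f\|_i^2$$
for holomorphic polynomials $f$. Both sequences are non-increasing. In this notation the theorem of \cite{WZ} says that $\eps_1<\infty$ if and only if $K<\infty$. We sharpen it in three steps.

The first step concerns the dependence on $K$. Let $\Lambda$ be the supremum of $\|u\|_\Gamma^2/\|u\|_i^2$ over $E(\Gamma)$. Theorem \ref{first} states that
$$c\log^2K\le\Lambda\le1+\eps_1\le CK^3$$
with absolute constants, and that neither bound for $\Lambda$ can be improved.

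The second step, our main result, gives the order of every $\lambda_n$. For a subarc $I$ put $\delta(I)=1-\mathrm{chord}(I)/\mathrm{length}(I)$, and let $\delta_n$ be the mean of the $n$ largest values of $\delta$ on dyadic arcs. Theorem \ref{main} states that
$$\lambda_n+1/n\approx\delta_n\qquad(n\ge1),$$
with constants depending only on $K$. The term $1/n$ disappears if one first sends a point of $\Gamma$ to infinity. The same theorem gives the order of $\eps_n$, although only up to a factor $4$ in the index, and in terms of the Grunsky operator as well as $\lambda_n$.

The third step is an exact formula. Theorem \ref{weyl} states that for every rectifiable Jordan curve
$$\lim_{n\to\infty}n\lambda_n=\frac{\cM(\Gamma)-4}{2\pi^2},\qquad
\cM(\Gamma)=\iint_{\Gamma\times\Gamma}\Big(\frac1{|z-w|^2}-\frac1{\ell(z,w)^2}\Big)|dz||dw|.$$
Here $\cM(\Gamma)\le\infty$ is the M\"obius energy of O'Hara \cite{OH,FHW}.

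It follows (Corollary \ref{scale}) that the sequence $(\eps_n)$, which is bounded exactly for chord-arc curves, tends to zero exactly for asymptotically smooth curves. It lies in $\ell^p$, $1<p<\infty$, exactly for $p$-Weil--Petersson curves, and it is summable only for circles.

The closest earlier work of this spectral kind concerns other operators. The comparison of $\|\cdot\|_i$ with $\|\cdot\|_e$ is governed by the Grunsky operator (see \cite{SS}), whose Schatten classes were described by Jones \cite{Jo}. Bishop \cite{Bi} characterized Weil--Petersson curves by $\sum\delta(I)<\infty$ and by $\cM(\Gamma)<\infty$. Martino and Wang \cite{MW} express $\cM(\Gamma)-4$ through the Hilbert--Schmidt norm of the skew part of the Cauchy operator on $L^2(\Gamma)$. The saturation at the rate $1/n$ is analogous to the one found for commutators by Janson--Wolff \cite{JW} and Rochberg--Semmes \cite{RS}.

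In Sect.~2 we write the Douglas formula with a remainder and fix notation. Sect.~3 treats the dependence on $K$. Sect.~4 contains the main theorem. In Sect.~5 we compute the limit of $n\lambda_n$ and deduce the characterizations above.

\section{The Douglas formula with a remainder}
Let $\varphi$ map the unit disk $\mathbb D$ conformally onto $\Omega$. Let $\cH$ be the Hilbert space, modulo constants, of functions $u$ on $\Gamma$ such that on the unit circle $\mathbb S$
$$u\circ\varphi(\zeta)=\sum_{n\ge1}\frac{a_n\zeta^n+b_n\bar\zeta^n}{\sqrt n},\qquad a,b\in\ell^2 .$$
We write $u=(a,b)$, so that $\|u\|_i^2=\|a\|^2+\|b\|^2$. Then $\cH=\cA\oplus\bar\cA$, where $\cA=\{b=0\}$ is the holomorphic Dirichlet space. Polynomials are dense in $\cA$, because they are dense in the Bergman space of a Jordan domain \cite[Ch.~I]{Ga}. If $\Gamma$ is chord-arc, then $\cH=H^{1/2}(\Gamma)$, the three norms are equivalent on this space, and $E(\Gamma)$ is dense in it \cite{WZ}. For Lipschitz functions $u=(a,b)$ and $v=(a',b')$ we have
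\begin{equation}\label{omega}
\omega(u,v):=\frac1{2\pi i}\int_\Gamma\bar v\,du=\langle a,a'\rangle-\langle b,b'\rangle .
\end{equation}

The Grunsky operator is the symmetric matrix $G=(\sqrt{mn}\,c_{mn})_{m,n\ge1}$, where
$$\log\frac{\varphi(\zeta)-\varphi(\xi)}{\zeta-\xi}=\sum_{m,n\ge0}c_{mn}\zeta^m\xi^n .$$
The Grunsky inequality says that $\|G\|\le1$. We denote by $\kappa_n$ its $n$-th singular value, that is, its distance to the operators of rank less than $n$. The operator $P(a,b)=(Gb,G^*a)$ is self-adjoint on $\cH$.

Define an angle $\theta$ and a positive measure $\nu$ on $\Gamma\times\Gamma$ by
$$\frac{dz\,dw}{(z-w)^2}=e^{i\theta}\frac{|dz||dw|}{|z-w|^2},\qquad d\nu=(1-\cos\theta)\frac{|dz||dw|}{|z-w|^2},$$
and put
\begin{align*}
Z(u)&=\frac1{4\pi^2}\iint|u(z)-u(w)|^2\frac{dz\,dw}{(z-w)^2},\\
R(u)&=\frac1{4\pi^2}\iint|u(z)-u(w)|^2\,d\nu .
\end{align*}
Thus $\|u\|_\Gamma^2=\re Z(u)+R(u)$. All these objects are M\"obius invariant and independent of the orientation of $\Gamma$.

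The following identities are classical in nature. For $u(z)=z$ the first equality in \eqref{rem} is the formula for the isoperimetric deficit in \cite{BP}, and $P$ is a form of the Neumann--Poincar\'e operator.

\begin{prop}\label{ident}
If $\Gamma$ is chord-arc and $u=(a,b)\in\cH$, then
\begin{gather}
Z(u)=\|u\|_i^2+2\langle Gb,a\rangle,\label{Z}\\
\|u\|_\Gamma^2=\|u\|_i^2+\langle Pu,u\rangle_i+R(u)=\|u\|_e^2-\langle Pu,u\rangle_e+R(u),\label{rem}
\end{gather}
and $P$ is self-adjoint for both inner products.
\end{prop}

\begin{proof}
By density we may take $u=U|_\Gamma$ with $U\in C_0^\infty(\mathbb C)$. If $\Gamma$ is analytic, we pull $Z(u)$ back to $\mathbb S\times\mathbb S$ and use
$$\frac{\varphi'(\zeta)\varphi'(\xi)}{(\varphi(\zeta)-\varphi(\xi))^2}=\frac1{(\zeta-\xi)^2}+\sum_{m,n\ge1}mn\,c_{mn}\zeta^{m-1}\xi^{n-1}.$$
The first term contributes $\|u\|_i^2$, by the Douglas formula. Against the second, the two squares in the expansion of $|u(\varphi(\zeta))-u(\varphi(\xi))|^2$ integrate to zero, and each cross term contributes $\langle Gb,a\rangle$.

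In general, apply this to $\varphi_r(\zeta)=\varphi(r\zeta)$ and let $r\to1$. The left side of \eqref{Z} converges because the difference quotient of $U$ is bounded and $\varphi_r'\to\varphi'$ in $L^1(\mathbb S)$. The right side converges because $U\circ\varphi_r\to U\circ\varphi$ in the Dirichlet norm of $\mathbb D$, while $c_{mn}$ is replaced by $r^{m+n}c_{mn}$. This proves \eqref{Z} and the first half of \eqref{rem}.

By \eqref{omega} and \eqref{Z}, $i\im Z(u)=\omega(Pu,u)$. After a M\"obius transformation the same reasoning applies to $\Omega_e$, with an operator $P_e$ that is self-adjoint for $\langle\cdot,\cdot\rangle_e$. The orientation is reversed, so $i\im Z(u)=-\omega(P_eu,u)$. Since $\omega$ is non-degenerate, polarization gives $P_e=-P$.
\end{proof}

For a bounded Hermitian form $Q$ on $H=\cA$ or $H=\cH$, put
$$\rho_n(Q;H)=\inf_{\operatorname{codim}V<n}\ \sup\{Q(u):u\in V,\ \|u\|_i=1\}.$$
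The infimum is attained, by the spectral theorem. It is unchanged if $H$ is replaced by a dense subspace. In the same way, on a chord-arc curve $\eps_n$ may be computed in $\cH$. For such a curve write $\rho_n=\rho_n(R;\cH)$. By \eqref{rem} and the inequality $R(f+\bar g)\le2R(f)+2R(g)$,
\begin{equation}\label{lamrho}
\lambda_n=\rho_n(R;\cA),\qquad \tfrac12\rho_{2n-1}\le\lambda_n\le\rho_n .
\end{equation}

We end this section with some notation. We scale $\Gamma$ to length $1$ and parametrize it by arc length, $z:X\to\Gamma$, with $X=\mathbb R/\mathbb Z$. For a chord-arc curve through $\infty$ we take $X=\mathbb R$. We identify $u$ with $u\circ z$, write $d$ for the distance of $X$, and set
$$[u]^2=\frac1{4\pi^2}\iint_{X\times X}\frac{|u(s)-u(t)|^2}{d(s,t)^2}\,ds\,dt,\qquad\text{so that}\quad[u]\le\|u\|_\Gamma\le K[u].$$
The family $\cI$ of \emph{dyadic arcs} is the union of the two dyadic grids
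$$2^{-k}\big([0,1)+j\big)\quad\text{and}\quad2^{-k}\big([0,1)+j+(-1)^k/3\big),\qquad j,k\in\mathbb Z,$$
where $k\ge0$ if $X=\mathbb R/\mathbb Z$. It has the familiar property that
\begin{equation}\label{third}
\text{every arc $J$ lies in some $I\in\cI$ with $|I|\le6|J|$.}
\end{equation}
Indeed, if $3|J|<2^{-k}\le6|J|$, then $J$ avoids the endpoints of generation $k$ of one of the grids. (On $\mathbb R/\mathbb Z$, take $I=X$ if $k<0$.)

Let $u_I$ be the mean of $u$ on $I$, and let $o_I(u)^2$ be the mean of $|u-u_I|^2$ on $I$. By \eqref{third}, $\sum_{I\ni s,t}|I|^{-2}\approx d(s,t)^{-2}$. Hence, with absolute constants,
\begin{equation}\label{osc}
\sum_{I\in\cI}o_I(u)^2\approx[u]^2 .
\end{equation}

\section{About the dependence on the chord-arc constant}
In this section all implied constants are absolute. We prove the following.

\begin{theo}\label{first}
For every rectifiable Jordan curve,
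$$c\log^2K\le\Lambda\le1+\eps_1\le CK^3 .$$
There are chord-arc curves with arbitrarily large $K$ and $\Lambda\approx\log^2K$, and others with arbitrarily large $K$ and $\Lambda\approx K^3$.
\end{theo}

\subsection{The upper bound}
Since $[u]\le\|u\|_\Gamma\le K[u]$, the bound $1+\eps_1\le CK^3$ is a consequence of the next lemma. The use of $\omega$ to reverse an inequality goes back to \cite{NS}.

\begin{lem}\label{whit}
If $K<\infty$ and $u$ is Lipschitz, then $K^{-1}[u]^2\lesssim\|u\|_i^2\lesssim K[u]^2$. The same holds for $\|u\|_e^2$.
\end{lem}

\begin{proof}
Take a Whitney decomposition of $\mathbb C\setminus\Gamma$ into squares $Q$ of side $l_Q$, with the usual partition of unity $\chi_Q$. Let $z(s_Q)$ be a point of $\Gamma$ nearest to $Q$, and let $I_Q$ be the arc of center $s_Q$ and length $\min(1,Kl_Q)$. The function $U=\sum u_{I_Q}\chi_Q$ is a continuous extension of $u$ which is constant near $\infty$, and
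$$\iint_{\mathbb C\setminus\Gamma}|\nabla U|^2\lesssim\sum_{Q\text{ touches }Q'}|u_{I_Q}-u_{I_{Q'}}|^2 .$$
A term vanishes unless $Kl_Q\lesssim1$. For touching squares, $d(s_Q,s_{Q'})\lesssim Kl_Q$. So in a non-zero term both arcs lie in some $I\in\cI$ with $|I|\approx Kl_Q$, and the term is $\lesssim o_I(u)^2$. The squares that lead to a given $I$ have side $\approx|I|/K$ and lie within distance $C|I|/K$ of a curve of length $|I|$. There are $\lesssim K$ of them. Dirichlet's principle and \eqref{osc} give $\|u\|_i^2+\|u\|_e^2\lesssim K[u]^2$.

For the converse, expand $u$ in a Fourier series in the arc-length parameter. Put $\Sigma_N=\sum_{|n|\le N}|n||\hat u(n)|^2$ and $v=\sum_{|n|\le N}\operatorname{sgn}(n)\hat u(n)e^{2\pi ins}$. The Douglas formula gives $[v]^2\le\Sigma_N$ and $[u]^2\le\sup_N\Sigma_N$. By \eqref{omega} and the first part,
$$\Sigma_N=|\omega(u,v)|\le\|u\|_i\|v\|_i\lesssim\|u\|_i(K\Sigma_N)^{1/2}.$$
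Hence $[u]^2\lesssim K\|u\|_i^2$. The exterior is treated in the same way.
\end{proof}

\subsection{The lower bound}
Assume $\Lambda<\infty$. Taking $u(z)=z$, the isoperimetric inequality shows that $\Lambda\ge1$.

As in \cite[Sect.~4]{WZ2}, we first test with $(z-x)\chi((z-x)/r)$, where $\chi$ is a fixed cut-off function equal to $1$ on $\mathbb D$. Its energy is $\lesssim r^2$, and its difference quotient equals $1$ on the disk $D(x,r)$. Therefore
\begin{equation}\label{reg}
\mathrm{length}(\Gamma\cap D(x,r))\lesssim\sqrt\Lambda\,r .
\end{equation}

Now let $x,y\in\Gamma$ be distinct and $r=2|x-y|$. Suppose that both arcs from $x$ to $y$ leave the closed disk $\bar D(x,re^L)$, where $L\ge12$. Then four disjoint subarcs of $\Gamma$ cross the annulus $W=\{r<|z-x|<re^L\}$. They cut $W$ into four sectors, each adjacent to two of them.

Let $\gamma$ be one of these arcs, and let $B$ be the component of $\bar\Omega\cap W$ that contains it. As $\bar\Omega$ is a closed topological disk, $B$ is open and closed in $\bar\Omega\cap W$, and $B\cap\Omega$ is connected and dense in $B$. So $B\cap\Omega$ lies in one sector, and $B$ misses one of the four arcs, say $\gamma'$.

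Fix $\psi\in C_0^\infty(0,1)$ equal to $1$ on $[1/3,2/3]$. Define $U$ on $\bar\Omega$ by
$$U(z)=\psi\big(L^{-1}\log(|z-x|/r)\big)\mathbf 1_B(z).$$
Within the support of the radial factor, $B$ and $\bar\Omega\setminus B$ are disjoint compact sets. Hence $U$ extends to a function in $C_0^\infty(\mathbb C)$, and its trace satisfies $\|u\|_i^2\lesssim1/L$.

Consider a shell $re^k<|z-x|<re^{k+1}$, with $k$ an integer and $[k,k+1]\subset[L/3,2L/3]$. There $u=1$ on $\gamma$, $u=0$ on $\gamma'$, and both arcs have length at least $re^k$. Each shell thus contributes at least a constant to $\|u\|_\Gamma^2$, so $\|u\|_\Gamma^2\gtrsim L$. It follows that $L^2\lesssim\Lambda$.

Consequently one of the arcs from $x$ to $y$ always lies in $D(x,re^{C\sqrt\Lambda})$. By \eqref{reg}, $K\lesssim\sqrt\Lambda\,e^{C\sqrt\Lambda}$, which gives $\log K\lesssim\sqrt\Lambda$.

\subsection{Two examples}
Let $N\ge2$ be an integer and $\Omega=\{0<x<3,\ -1<y<h(x)\}$, where
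$$h(x)=N+\operatorname{dist}(Nx,\mathbb Z)\ \text{ on }[0,1]\cup[2,3],\qquad h(x)=2N|x-\tfrac32|\ \text{ on }[1,2].$$
The boundary has length $\lesssim N$. It consists of a $2N$-Lipschitz graph and three segments meeting at right angles, and near the vertical segments the graph lies above their tops. Considering separately pairs of points at distance less than $1$ and at least $1$, we get $K\lesssim N$.

Take a smooth $\psi$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. On $\bar\Omega$ let $U=\psi(y/N)$ for $x<3/2$, and $U=0$ otherwise. Its trace is in $E(\Gamma)$, and $\|u\|_i^2\lesssim1/N$. The two serrated tops have length at least $N$, their union has diameter at most $4$, and $u$ equals $1$ on one and $0$ on the other. So $\|u\|_\Gamma^2\gtrsim N^2$ and $\Lambda\gtrsim N^3$. Together with the upper bound, this gives $K\approx N$ and $\Lambda\approx K^3$.

Next let $0<\eta<e^{-2}$ and $q=\log(1/\eta)$. Let $\Omega$ be the image under the exponential of the square $\Pi=\{|x|+|y|<\pi-\eta\}$. The images of the vertices $\pm p=\pm i(\pi-\eta)$ are at distance $2\sin\eta$, so $1/\eta\lesssim K<\infty$. For $z,w\in\partial\Pi$ we have $|e^z-e^w|\gtrsim\min_{|k|\le1}|z-w-2\pi ik|$. Taking imaginary parts, we also have
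$$|z-w\mp2\pi i|\gtrsim\eta+|z\mp p|+|w\pm p| .$$
Normalize $v=u\circ\exp$ to have mean zero on $\partial\Pi$. Then
$$\|u\|_\Gamma^2\lesssim\|v\|_{\partial\Pi}^2+\sum_\pm\int_{\partial\Pi}\frac{|v(z)|^2}{\eta+|z\mp p|}\,|dz| .$$
The weights in these integrals have norm $\lesssim q$ in $L^{q'}$, where $q'$ is the conjugate exponent. By the Hausdorff--Young and H\"older inequalities,
$$\|v\|_{L^{2q}}^2\lesssim\Big(\sum_{n\ne0}|n|^{-q'}\Big)^{1/q'}\sum_n|n||\hat v(n)|^2\lesssim q\|v\|_{\partial\Pi}^2 .$$
Finally $\|v\|_{\partial\Pi}\lesssim\|u\|_i$, by Lemma \ref{whit} for the square and conformal invariance. Hence $\Lambda\lesssim q^2\lesssim\log^2K$. This completes the proof of Theorem \ref{first}. \qed

\medskip
Imposing finitely many linear conditions does not enlarge the class of curves.

\begin{cor}\label{infinite}
If $\Gamma$ is not chord-arc, then $\lambda_n=\eps_n=\infty$ for all $n$.
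\end{cor}

\begin{proof}
Suppose that $\|f\|_\Gamma\le C\|f\|_i$ on a subspace $V$ of finite codimension in the polynomials. By Fatou's lemma this persists on the closure of $V$ in $\cA$. Since polynomials are dense, that closure is complemented by a finite-dimensional space of polynomials. So the inequality holds on $\cA$ with another constant, and then on $\cH=\cA\oplus\bar\cA$. Thus $\Lambda<\infty$, and $K<\infty$ by Theorem \ref{first}.
\end{proof}

\section{Arcs and chords}
In this section $\Gamma$ is chord-arc, and implied constants depend only on $K$. Let $\Gamma^*$ be the image of $\Gamma$ under a M\"obius transformation sending one of its points to $\infty$. Regularity in the sense of Ahlfors and the quasicircle property are M\"obius invariant (see \cite[Lemma 2]{WZ}). Hence $\Gamma^*$ is chord-arc, with a constant $K^*$ bounded in terms of $K$. For either curve, and $I=[s,t)$, put
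$$\delta(I)=1-\frac{|z(t)-z(s)|}{|I|},\qquad
\delta_n=\frac1n\sup\Big\{\sum_{I\in F}\delta(I):F\subset\cI,\ \#F\le n\Big\}.$$

\begin{theo}\label{main}
Let $\Gamma$ be a chord-arc curve. For all $n\ge1$ the following statements hold.
\begin{itemize}
\item[{\rm(1)}] $\lambda_n+1/n\approx\delta_n(\Gamma)$ and $\lambda_n\approx\delta_n(\Gamma^*)$. In particular $\lambda_1\approx K^*-1$.
\item[{\rm(2)}] $\max(\lambda_n,\kappa_n)\le\eps_n\lesssim\sqrt{\lambda_n}$ and $\eps_{4n-3}\lesssim\lambda_n+\kappa_n$.
\end{itemize}
\end{theo}

We treat $\Gamma$ and $\Gamma^*$ together. By Theorem \ref{first} and M\"obius invariance, in both cases $\cH$ is the space of functions on $X$ with $[u]<\infty$, and $[u]\approx\|u\|_i$.

Let $\tau=z'$ be the unit tangent and $\beta_I=o_I(\tau)$. Then $\beta_I^2=1-|\tau_I|^2$ lies between $\delta(I)$ and $2\delta(I)$. So
$$S_n:=\sup\Big\{\sum_{I\in F}\beta_I^2:F\subset\cI,\ \#F\le n\Big\}\approx n\delta_n .$$
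The sequence $S_n$ is non-decreasing, and $S_n\le n$. If $\sigma(s,t)$ denotes the square of the unit vector in the direction of $z(t)-z(s)$, then
\begin{equation}\label{nu}
d\nu=\frac{|\tau(s)\tau(t)-\sigma(s,t)|^2}{2|z(s)-z(t)|^2}\,ds\,dt .
\end{equation}
We bound $\rho_n$ from above and from below in the next two subsections, and then prove the theorem.

\subsection{The upper estimate}
We give it in a localized form that is needed in Sect.~5. For $0<\eta\le\infty$, let $R_\eta$ be the part of $R$ coming from $d(s,t)\le\eta$. Define $S_n^\eta$ like $S_n$, using only arcs with $|I|\le6\eta$.

\begin{lem}\label{upper}
$\rho_n(R_\eta;\cH)\lesssim S^\eta_n/n$.
\end{lem}

\begin{proof}
Let $J$ be the shorter arc between $s$ and $t$, and take $I\supset J$ as in \eqref{third}. Then $\sigma=e^2$ with $e=\tau_J/|\tau_J|$, and $|v-e|\le2|v-\tau_J|$ for every unit vector $v$. Also $|\tau_J-\tau_I|^2\le6\beta_I^2$. Hence
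$$|\tau(s)\tau(t)-\sigma|^2\lesssim|\tau(s)-\tau_I|^2+|\tau(t)-\tau_I|^2+\beta_I^2 .$$
Inserting this in \eqref{nu} gives
\begin{equation}\label{Q}
R_\eta(u)\lesssim\sum_{|I|\le6\eta}\Big(\frac1{|I|}\int_I|u-u_I|^2|\tau-\tau_I|^2+\beta_I^2o_I(u)^2\Big).
\end{equation}
Put $\alpha=S_n^\eta/n$; we may assume $\alpha>0$. We estimate the part of \eqref{Q} that comes from one grid. Below, all arcs belong to this grid and have length at most $6\eta$.

Let $\Delta_Lu$ be the component of $u$ along the Haar function of $L$, and let $x_L$ be its modulus, which is constant on $L$. Thus
$$o_I(u)^2=\sum_{L\subset I}\frac{|L|}{|I|}x_L^2,\qquad\sum_Lx_L^2\lesssim[u]^2 .$$
The family $F=\{I:\beta_I^2>\alpha\}$ has fewer than $n$ members, so $\sum_F\beta_I^2\le n\alpha$. We split $\tau=g+h$, where $h=\sum_{J\in F}\Delta_J\tau$.

For any $I$, group the Haar components of $g$ inside $I$ according to the maximal arcs $J\subset I$ that are not in $F$. This gives $|I|o_I(g)^2\le\sum_J|J|\beta_J^2\le\alpha|I|$. By the dyadic John--Nirenberg inequality, the mean of $|g-g_I|^4$ on $I$ is $\lesssim\alpha^2$. Summing the Haar series of $u$ by generations, we have
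$$\Big(\frac1{|I|}\int_I|u-u_I|^4\Big)^{1/4}\le\sum_{k\ge0}2^{-k/4}\Big(\sum_{L\subset I,\ |L|=2^{-k}|I|}x_L^2\Big)^{1/2}.$$
The sum over $I$ of the squares of these quantities is $\lesssim\sum x_L^2$. By the Cauchy--Schwarz inequality, $g$ contributes $\lesssim\alpha[u]^2$ to \eqref{Q}. So do the terms $\beta_I^2o_I(u)^2$ with $I\notin F$.

On $I$ we have
$$|h-h_I|^2\le\Big(\sum_{J\in F,\,J\subset I}\beta_J\mathbf 1_J\Big)^2\lesssim\sum_{J\in F,\,J\subset I}\Big(\frac{|I|}{|J|}\Big)^{1/2}\beta_J^2\mathbf 1_J .$$
Moreover $|u_J-u_I|^2\le k\sum_{J\subsetneq L\subset I}x_L^2$ when $J\subset I$ and $|I|=2^k|J|$. What remains of \eqref{Q} is therefore bounded by a constant times
$$\sum_{J\in F}\beta_J^2\sum_{I\supset J}\Big(\frac{|J|}{|I|}\Big)^{1/2}\big(o_J(u)^2+|u_J-u_I|^2\big)\lesssim\sum_L(w_L+w_L')x_L^2,$$
where
$$w_L=\sum_{J\in F,\,J\supset L}\frac{|L|}{|J|}\beta_J^2,\qquad w'_L=\sum_{J\in F,\,J\subsetneq L}\Big(\frac{|J|}{|L|}\Big)^{1/4}\beta_J^2 .$$

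Since $\sum_Lw_L'<6n\alpha$, fewer than $6n$ arcs have $w_L'>\alpha$. To count the arcs with $w_L>\alpha$, let $\Phi=\sum_F\beta_J^2\mathbf 1_J/|J|$. If $s\in L$ and $w_L>\alpha$, then $1/|L|<\Phi(s)/\alpha$. Summing a geometric series, we find
$$\#\{L:w_L>\alpha\}=\int_X\ \sum_{L\ni s,\ w_L>\alpha}\frac1{|L|}\,ds\le\frac2\alpha\int_X\Phi\le2n .$$

We impose $\Delta_Lu=0$ for all these arcs, in both grids. These are fewer than $16n$ conditions, and none if $n=1$. Under them, $R_\eta(u)\lesssim\alpha[u]^2$. So $\rho_1(R_\eta;\cH)\lesssim S_1^\eta$ and $\rho_{16n}(R_\eta;\cH)\lesssim S_n^\eta/n$. The lemma follows by monotonicity.
\end{proof}

\subsection{The lower estimate}
Call $I\in\cI$ \emph{admissible} if $X=\mathbb R$ or $|I|\le1/8$. For such an arc let $I'$ be its translate by $2|I|$, and put $\nu_I=\nu(I\times I')$. On $I\times I'$ we have $|I|\le d(s,t)\le3|I|$, so each point of $X\times X$ lies in at most four of these boxes. Let $N_n$ be the supremum of $\sum_{I\in F}\nu_I$ over families $F$ of at most $n$ admissible arcs.

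We use the following theorem of Grigor'yan, Netrusov and Yau \cite[Corollary 3.2]{GNY}, which develops an idea of Korevaar. Let $\mu$ be a finite non-atomic measure on $\mathbb C$ and $k\ge1$. Then there are $k$ annuli $A_j=\{r_j\le|x-x_j|<r_j'\}$, with $0\le r_j<r_j'$, such that $\mu(A_j)\ge c\mu(\mathbb C)/k$ and the annuli $2A_j=\{r_j/2\le|x-x_j|<2r'_j\}$ are disjoint. Here $c>0$ is absolute.

\begin{lem}\label{lower}
$\rho_n\gtrsim N_n/n$.
\end{lem}

\begin{proof}
Realize $X$ in $\mathbb C$ as the real line or as a round circle of length $1$. Let $F$ be a family as above with $\sum_F\nu_I>0$. Let $\nu_F$ be the restriction of $\nu$ to $\bigcup_FI\times I'$, and let $\mu$ be its first marginal. Then $\mu$ is non-atomic, with finite mass $m\ge\frac14\sum_F\nu_I$. Take $k$ annuli for $\mu$.

Suppose that $2A_j$ meets both $I$ and $I'$. Then $4r_j'\ge2|I|/\pi$, and the width of $2A_j$ is at least $3r_j'/2$. So $2A_j$ contains a disk of diameter $|I|/5$ whose closure meets $I$. By disjointness, for a given $I$ this happens for at most $C_0$ indices $j$, where $C_0$ is an absolute integer. Choose $k=(C_0+6)n$. Then at least $6n$ indices satisfy
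\begin{equation}\label{good}
\nu_F(2A_j\times2A_j)=0 .
\end{equation}

Select each of these indices independently with probability $1/2$. Let $O$ be the union of the selected $2A_j$, and put $Y_j=\nu_F(A_j\times(X\setminus O))\le\mu(A_j)$. Given that $j$ is selected, \eqref{good} and disjointness show that $Y_j$ has expectation at least $\mu(A_j)/2$. Hence $Y_j\ge\mu(A_j)/4$ with conditional probability at least $1/3$. Some outcome therefore has $n$ selected indices with $Y_j\ge\mu(A_j)/4\gtrsim m/n$.

For these $n$ indices let $U_j$ be the radial, piecewise linear function equal to $1$ on $A_j$ and to $0$ off $2A_j$. Its Dirichlet integral is bounded by an absolute constant. For $u=\sum c_jU_j|_X$, the Douglas formula and Dirichlet's principle give $[u]^2\lesssim\sum|c_j|^2$. On $A_j\times(X\setminus O)$ we have $u(s)-u(t)=c_j$, so
$$4\pi^2R(u)\ge\sum|c_j|^2Y_j\gtrsim\frac mn\sum|c_j|^2 .$$
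Thus $R(u)\gtrsim(m/n)\|u\|_i^2$ on an $n$-dimensional subspace of $\cH$, and $\rho_n\gtrsim m/n$.
\end{proof}

It remains to recover the oscillation of the tangent from $\nu$. Some additive term is unavoidable for closed curves, since $\nu$ vanishes on a circle.

\begin{lem}\label{absorb}
$S_n\lesssim N_n$ if $X=\mathbb R$, and $S_n\lesssim N_n+1$ if $X=\mathbb R/\mathbb Z$.
\end{lem}

\begin{proof}
For an admissible arc $L$, choose $\hat L\in\cI$ with $|\hat L|\le18|L|$ that contains $L$, $L'$ and the gap between them. A given arc serves as $\hat L$ for a bounded number of $L$.

Let $s\in L$, $t\in L'$ and $J=[s,t]$. Since $\tau_J/(z(t)-z(s))$ is real,
$$|\partial_s\sigma(s,t)|=2\Big|\im\frac{\tau(s)-\tau_J}{z(t)-z(s)}\Big|\lesssim\frac{|\tau(s)-\tau_{\hat L}|+\beta_{\hat L}}{|L|}.$$
Hence $|L|\int_L|\partial_s\sigma|^2ds\lesssim\beta_{\hat L}^2$.

Let $m\ge1$ be an integer, and let $I$ be one of the $2^m$ descendants of $L$ of length $2^{-m}|L|$. Since $\beta_I=o_I(\tau(t)\tau)$ for almost every $t\in L'$,
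$$\beta_I^2\le\frac2{|I|}\int_I|\tau(s)\tau(t)-\sigma(s,t)|^2ds+2|I|\int_I|\partial_s\sigma(s,t)|^2ds .$$
Sum over these $I$, average over $t\in L'$, and use \eqref{nu}. With $C$ independent of $m$, we obtain
$$\sum_I\beta_I^2\le C2^m\nu_L+C2^{-m}\beta_{\hat L}^2 .$$
Given any $n$ dyadic arcs, apply this to their $m$-th ancestors. It follows that
$$S_n\le C2^mN_n+C'2^{-m}S_n+e_m,$$
where $e_m$ is the number of dyadic arcs with no admissible $m$-th ancestor. This number is finite, and it is zero when $X=\mathbb R$. Since $S_n$ is finite, we conclude by fixing $m$ with $C'2^{-m}\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The three lemmas give $\rho_n\approx S_n/n$ for $\Gamma^*$. For $\Gamma$ they give $\rho_n+1/n\approx S_n/n$, because $S_n\ge\beta_X^2=1$. By \eqref{lamrho} and the monotonicity of $S_n$, we may replace $\rho_n$ by $\lambda_n$.

On $\Gamma^*$, \eqref{third} shows that every interval $J$ satisfies $\delta(J)\le\beta_J^2\le12\delta_1$. So $\delta_1\le1-1/K^*\le12\delta_1$. This proves (1). It also shows that $\lambda_n\lesssim\lambda_{8n}\lesssim1$.

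We turn to (2). If $0<\kappa<\kappa_n$, then $\|Gb\|\ge\kappa\|b\|$ on some $n$-dimensional space. For $b$ in that space and $u=(Gb/\kappa,b)$, \eqref{rem} gives
$$\|u\|_\Gamma^2-\|u\|_i^2\ge\langle Pu,u\rangle_i=2\|Gb\|^2/\kappa\ge\kappa\|u\|_i^2 .$$
Hence $\eps_n\ge\kappa_n$. The inequality $\eps_n\ge\lambda_n$ is immediate from the definitions.

Since $P^2=GG^*\oplus G^*G$, the spectral subspace $W_n$ of $P$ for $[-\kappa_n,\kappa_n]$ has codimension at most $2n-2$. On $W_n$ the spectral radius of $P$ is at most $\kappa_n$. As $P$ is self-adjoint for both inner products,
\begin{equation}\label{Wn}
|\langle Pu,u\rangle_i|\le\kappa_n\|u\|_i^2,\qquad|\langle Pu,u\rangle_e|\le\kappa_n\|u\|_e^2\qquad(u\in W_n).
\end{equation}
Let $V\subset\cA$ be a closed subspace of codimension at most $n-1$ on which $R\le\lambda_n\|\cdot\|_i^2$. On $V'=\{f+\bar g:f,g\in V\}$ we have $R\le2\lambda_n\|\cdot\|_i^2$. Applying \eqref{rem} on $W_n\cap V'$ gives $\eps_{4n-3}\lesssim\lambda_n+\kappa_n$.

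Finally, $\sin^2\theta\le2(1-\cos\theta)$. For $u=(a,b)\in V'$, \eqref{Z} and the Cauchy--Schwarz inequality therefore give
$$2|\im\langle Gb,a\rangle|=|\im Z(u)|\le\sqrt{2R(u)}\,\|u\|_\Gamma\lesssim\sqrt{\lambda_n}\,(\|a\|^2+\|b\|^2).$$
Here $a$ and $b$ range independently over complex subspaces of codimension at most $n-1$. So $G$ is within $C\sqrt{\lambda_n}$ of an operator of rank at most $2n-2$; that is, $\kappa_{2n-1}\lesssim\sqrt{\lambda_n}$. It follows that $\eps_{8n-7}\lesssim\sqrt{\lambda_n}\lesssim\sqrt{\lambda_{8n}}$. By monotonicity, $\eps_n\lesssim\sqrt{\lambda_n}$ for all $n$. \qed

\section{The M\"obius energy}
In this section we identify the limit of $n\lambda_n$, and then describe the curves for which the constants decay.

\begin{theo}\label{weyl}
For every rectifiable Jordan curve,
$$\lim_{n\to\infty}n\lambda_n=\frac{\cM(\Gamma)-4}{2\pi^2}\in[0,\infty].$$
If moreover $n\kappa_n\to0$, as is the case for $C^\infty$ curves, then $n\eps_n\to(\cM(\Gamma)-4)/\pi^2$.
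\end{theo}

A rectifiable Jordan curve with $\cM(\Gamma)<\infty$ is chord-arc and satisfies $[\tau]<\infty$; see \cite{FHW,Bl}. By Corollary \ref{infinite}, all terms in the theorem are thus infinite unless $\Gamma$ is chord-arc. We assume from now on that it is.

\subsection{Two lemmas}
The first is the cosine formula of Doyle and Schramm (see \cite{KS}). We include a proof because our curves need not be smooth.

\begin{lem}\label{cos}
$\nu(X\times X)=\cM(\Gamma)-4$. When this is finite, $\sum_{\cI}\beta_I^2<\infty$.
\end{lem}

\begin{proof}
If $\nu$ is finite, then $\sum\beta_I^2<\infty$ by Lemma \ref{absorb}, and $[\tau]<\infty$ by \eqref{osc}. So both sides are infinite unless $[\tau]<\infty$, which we assume.

Let $m(s)$ be the mean of $\tau$ on $[s,s+\eta]$, where $\eta<1/2$. Integrating first in $t$, we find
$$\re\iint_{d>\eta}\frac{\tau(s)\tau(t)}{(z(s)-z(t))^2}\,ds\,dt=\frac1\eta\re\int_X\frac{\tau(s)+\tau(s+\eta)}{m(s)}\,ds .$$
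For a unit vector $v$,
$$\Big|\re\frac vm-1\Big|=\frac{\big|1-|m|^2-|v-m|^2\big|}{2|m|^2}\le\frac{K^2}{2\eta}\int_s^{s+\eta}|\tau(t)-v|^2dt .$$
The previous expression therefore differs from $2/\eta$ by at most
$$K^2\eta^{-2}\iint_{d\le\eta}|\tau(s)-\tau(t)|^2\,ds\,dt,$$
which tends to $0$ with $\eta$. Since $\iint_{d>\eta}d^{-2}=2/\eta-4$, the formula follows.
\end{proof}

Let $H=\cA$ and $\iota=1$, or $H=\cH$ and $\iota=2$. We normalize $u\in H$ so that $u\circ\varphi$ has mean zero. For a Hermitian form $Q$ on $H$ put
$$|Q|_*=\limsup_{n\to\infty}\,n\max\{\rho_n(Q;H),\rho_n(-Q;H)\}.$$
The inequality $\rho_{n+m-1}(Q+Q')\le\rho_n(Q)+\rho_m(Q')$, with $m$ a small multiple of $n$, gives the usual perturbation principle \cite{BS}:
\begin{equation}\label{pert}
\text{if }\lim_nn\rho_n(Q_j)=c_j\to c\text{ and }|Q-Q_j|_*\to0,\text{ then }n\rho_n(Q)\to c .
\end{equation}
The second lemma is a Weyl law of the kind due to Birman and Solomyak \cite{BS}.

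\begin{lem}\label{toep}
Let $w\in L^q(\mathbb S)$ be real, $1<q<\infty$, and put $Q_w(u)=\frac1{2\pi}\int_{\mathbb S}|u\circ\varphi|^2w\,|d\zeta|$. Then $|Q_w|_*\le C_q\|w\|_q$. If $w\ge0$, then $n\rho_n(Q_w;H)\to\iota\hat w(0)$.
\end{lem}

\begin{proof}
Cut $\mathbb S$ into at most $2n$ arcs $I$ with $|I|\le2\pi/n$ and $\int_I|w|^q\le\|w\|_q^q/n$. Suppose that $v=u\circ\varphi$ has mean zero on each of them. H\"older's inequality and the embedding of $H^{1/2}(I)$ in $L^{2q'}(I)$ give
$$\int_I|v|^2|w|\le\frac{C_q\|w\|_q}n\iint_{I\times I}\Big|\frac{v(\zeta)-v(\xi)}{\zeta-\xi}\Big|^2|d\zeta||d\xi| .$$
Summing over $I$ proves the first claim.

By \eqref{pert} and Fej\'er's theorem, it suffices to prove the second claim for a trigonometric polynomial $w\ge0$. On $\cA$ the matrix of $Q_w$ is $(\hat w(j-k)/\sqrt{jk})_{j,k\ge1}$. On $\cH$ it is, up to finitely many entries, the direct sum of this matrix and its transpose. So we may take $H=\cA$.

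Split the indices into the blocks $m^2\le j<(m+1)^2$. Compare the matrix with $\bigoplus_mm^{-2}T_m$, where $T_m$ is the Toeplitz matrix of $w$ of size $2m+1$. In the rows of the $m$-th block, the difference has $O(m)$ entries of size $O(m^{-3})$ and $O(1)$ further entries of size $O(m^{-2})$. It is thus of trace class, and can be neglected by \eqref{pert}.

Let $F_m(y)$ be the proportion of eigenvalues of $T_m$ exceeding $y$; it vanishes for $y\ge\max w$. Let $N(t)$ be the number of eigenvalues of the direct sum exceeding $t$. With $m=\lfloor\sqrt{x/t}\rfloor$, Szeg\H o's distribution theorem \cite[Ch.~5]{GS} and bounded convergence give, as $t\to0$,
$$tN(t)=\int_t^\infty F_m(tm^2)\,dx\longrightarrow\frac1{2\pi}\int_0^\infty|\{w>x\}|\,dx=\hat w(0).$$
This is equivalent to the claim.
\end{proof}

\subsection{Proof of Theorem \ref{weyl}}
By Lavrentiev's theorem $|\varphi'|$ is an $A_\infty$ weight \cite{JK}, so it belongs to $L^q(\mathbb S)$ for some $q>1$. Let $k_\eta$ be the density of the restriction of $\nu$ to $\{d>\eta\}$. It is bounded and symmetric. With $V_\eta(s)=\int k_\eta(s,t)\,dt$, we have
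$$(R-R_\eta)(u)=\frac1{2\pi^2}\int_X|u|^2V_\eta\,ds-\frac1{2\pi^2}\iint k_\eta(s,t)u(s)\overline{u(t)}\,ds\,dt .$$
The first term is $Q_w$, for a weight $w\ge0$ bounded by a multiple of $|\varphi'|$ and with $\hat w(0)=\nu(\{d>\eta\})/2\pi^2$.

The second term is a compact form on $L^2(X)$. For each $\gamma>0$, its modulus is therefore at most $\gamma Q_{|\varphi'|}$ on a subspace of finite codimension. By Lemma \ref{toep}, $|\cdot|_*$ vanishes on it. Consequently
$$n\rho_n(R-R_\eta;H)\to\iota\,\nu(\{d>\eta\})/2\pi^2 .$$

If $\nu$ is infinite, this gives $n\rho_n(R;H)\to\infty$, because $R_\eta\ge0$. If $\nu$ is finite, Lemmas \ref{upper} and \ref{cos} give
$$|R_\eta|_*\lesssim\sum_{|I|\le6\eta}\beta_I^2\to0\qquad(\eta\to0),$$
and \eqref{pert} applies. In both cases Lemma \ref{cos} yields
$$n\rho_n(R;H)\to\iota\,\frac{\cM(\Gamma)-4}{2\pi^2}.$$
For $H=\cA$ this is the first assertion.

Applying \eqref{rem} and \eqref{Wn} on $W_m$, we get
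$$\eps_{n+2m}\le\rho_n+C\kappa_m,\qquad\rho_{n+2m}\le\eps_n+\kappa_m .$$
If $m\kappa_m\to0$, take for $m$ an arbitrarily small multiple of $n$. Then $n\eps_n$ and $n\rho_n$ have the same limit, and the second assertion follows from the case $H=\cH$. For a $C^\infty$ curve, $\varphi$ is a diffeomorphism up to the boundary \cite[Ch.~3]{Po}, so $c_{mn}$ and $\kappa_n$ decrease faster than any power. \qed

\subsection{Subclasses of chord-arc curves}
A rectifiable Jordan curve is \emph{asymptotically smooth} if $\ell(z,w)/|z-w|\to1$ uniformly as $|z-w|\to0$. Such a curve is chord-arc. By Pommerenke \cite{Po2}, the condition is equivalent to $\log\varphi'\in\mathrm{VMOA}$.

For $1<p<\infty$, the Besov space $B_p$ consists of the functions $v$ on $\mathbb S$ for which $|v(\zeta)-v(\xi)|^p/|\zeta-\xi|^2$ is integrable. A quasicircle is \emph{$p$-Weil--Petersson} if $\log\varphi'$ is the Poisson integral of a function in $B_p$. For $p=2$ these are the Weil--Petersson curves. Jones \cite{Jo} proved that a quasicircle is $p$-Weil--Petersson if and only if $\sum\kappa_n^p<\infty$.

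\begin{cor}\label{scale}
Let $\Gamma$ be a rectifiable Jordan curve and $1<p<\infty$.
\begin{itemize}
\item[{\rm(1)}] $\eps_n\to0$ if and only if $\Gamma$ is asymptotically smooth.
\item[{\rm(2)}] $\sum\lambda_n^p<\infty$ if and only if $\Gamma$ is chord-arc and $\sum_\cI\delta(I)^p<\infty$.
\item[{\rm(3)}] $\sum\eps_n^p<\infty$ if and only if $\Gamma$ is $p$-Weil--Petersson.
\item[{\rm(4)}] $\lambda_n=O(1/n)$ if and only if $\Gamma$ is Weil--Petersson.
\item[{\rm(5)}] If $\Gamma$ is not a circle, then $\liminf n\eps_n>0$, and so $\sum\eps_n=\infty$.
\end{itemize}
\end{cor}

\begin{proof}
By Corollary \ref{infinite} and the inclusion $B_p\subset\mathrm{VMO}$, we may assume that $\Gamma$ is chord-arc.

By Theorem \ref{main}, $\eps_n\to0$ if and only if $\delta_n\to0$. This means that $\beta_I\to0$ as $|I|\to0$ in $\cI$. By \eqref{third} the same then holds for all arcs, which proves (1). Statement (2) follows from Theorem \ref{main} and Hardy's inequality.

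In (3), necessity follows from $\kappa_n\le\eps_n$ and the theorem of Jones. Conversely, let $\Gamma$ be $p$-Weil--Petersson, so that $\sum\kappa_n^p<\infty$. The unit tangent at $\varphi(\zeta)$ is $i\zeta e^{i\arg\varphi'(\zeta)}$, which belongs to $B_p$. The homeomorphism $z^{-1}\circ\varphi$ is quasisymmetric, and such changes of variable preserve $B_p$ \cite{Bo}. Hence, by Jensen's inequality and $|\tau|=1$,
$$\sum_\cI\delta(I)^p\le\sum_\cI\frac1{|I|^2}\iint_{I\times I}|\tau(s)-\tau(t)|^{2p}\le C_p\iint\frac{|\tau(s)-\tau(t)|^p}{d(s,t)^2}<\infty .$$
So $\sum\lambda_n^p<\infty$ by (2), and $\sum\eps_n^p<\infty$ by Theorem \ref{main}.

Finally, $\cM(\Gamma)$ is finite exactly for Weil--Petersson curves \cite{Bi}, and $\cM(\Gamma)>4$ unless $\Gamma$ is a circle \cite{FHW}. So (4) and (5) follow from Theorem \ref{weyl}.
\end{proof}

\end{document}
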